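\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of the Global Fluctuation Theorem\\
for General $\beta$ Dyson Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear statistics of Dyson Brownian motion have Gaussian fluctuations at
every inverse temperature and for every limiting initial distribution, as long
as the initial fluctuations are small. The convergence is due to Israelsson,
and the formulae for the mean and covariance are due to Bender. We give one
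short proof of both. The a priori bound on the fluctuations comes from an
integration by parts in the complex plane. Given this bound, It\^o's formula
yields the Gaussian limit, and the mean and covariance are read off from the
difference of two characteristics.
\end{abstract}

\section{Introduction}

Fix $\sigma,\beta>0$ and let $n$ particles on the line move according to
\begin{equation}\label{SDE}
d\lambda_t^i=\frac{2\sigma}{\sqrt{n\beta}}\,dB_t^i-\lambda_t^i\,dt
+\frac{2\sigma^2}{n}\sum_{j\neq i}\frac{dt}{\lambda_t^i-\lambda_t^j},
\qquad i=1,\ldots,n,
\end{equation}
where the standard Brownian motions $B^i$ are independent of each other and of
the starting points. For $\beta=1,2,4$ the particles are the eigenvalues of a
matrix Ornstein--Uhlenbeck process. For every $\beta>0$ the system has a unique
ordered strong solution, by a theorem of C\'epa and L\'epingle \cite{CL}. If
the empirical measure $X_t^n=\frac1n\sum_i\delta_{\lambda_t^i}$ has a
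deterministic limit at time $0$, then it has a deterministic limit $X_t$ at all
times. Our subject is the fluctuation process
\[
Y_t^n=n(X_t^n-X_t).
\]

The main theorem of Bender \cite[Theorem 2.3]{Be} says that $Y^n_t$ has a
Gaussian limit, and expresses its mean and covariance through a family of
conformal maps. The proof there has two parts. Convergence is taken from
Israelsson \cite{Is}, who estimates the Stieltjes transform of $Y_t^n$ using
random characteristics, proves tightness, and identifies the limit points by a
martingale problem. This leads to a partial differential equation for the
characteristic function. Bender solves that equation by following the
Stieltjes transform of $X_t$ and three of its derivatives along
characteristics, evaluating three integrals, and iterating over the observation
times.

We prove both parts directly. The point which appears to be new is
Lemma~\ref{energy}. The Stieltjes transform $u$ of $Y_t^n$ satisfies
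$\partial_tu=(bu)'$ up to a forcing of order one, where $b$ is random and
holomorphic. Since $u$ is holomorphic as well,
\[
2\Re\bigl(\bar u\,(bu)'\bigr)=\dv(b|u|^2),
\]
so $|u|^2$ is transported like a mass density in the plane. The velocity $-b$
points towards the real axis, whatever the positions of the particles. If the
mass is measured with a suitable weight vanishing on that axis, it therefore
stays bounded uniformly in $n$. This one bound disposes of the nonlinear term,
gives the convergence of the quadratic variations, and extends the result to
general test functions. No stopping time, tightness in path space, martingale
problem or equation for the characteristic function enters the proof. It also
needs only four derivatives of the test functions, where \cite{Is,Be} ask for
six.

The closest later work is that of Huang and Landon \cite{HL}. They apply
It\^o's formula along the deterministic characteristics and obtain a mesoscopic
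central limit theorem from the martingale term, and we borrow this step from
them. Their error terms are controlled by a local law, proved by a stopping
time argument for $\beta\ge1$, short times and bounded initial data. The local
law is much finer than Lemma~\ref{energy}, but is not needed here. Unterberger
\cite{U1,U2} treats convex potentials and $\beta>1$ by extending Israelsson's
scheme. Martingale proofs for polynomial test functions go back to
Cabanal-Duvillard \cite{C}; see also Song, Yao and Yuan \cite{SYY}. They
require control of the moments of the initial data, which the present
hypotheses do not provide.

Our other tools are also familiar. Without its weight, $\int|u|^2$ is formally
the logarithmic energy of $Y_t^n$, so Lemma~\ref{energy} is related to the
modulated energy method of Duerinckx and Serfaty \cite{Du,Se}. The weight
removes the need to renormalize this energy or to assume that $X_t$ is regular.
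Duals of weighted Sobolev spaces were used for mean-field fluctuations by
Fernandez and M\'el\'eard \cite{FM}. Lemma~\ref{HS} is an application of the
Helffer--Sj\"ostrand formula, with the cutoff used by Davies \cite{Da}.

\section{Main results}

Write $\Omega=\mathbb C\setminus\mathbb R$ and $r_z(x)=1/(x-z)$ for
$z\in\Omega$. A subscript $s$ or $t$ is always a time, and a prime on a
holomorphic function is its derivative in the complex variable. The centering
$X_t$ is supplied by the law of large numbers.

\begin{theorem}[Rogers and Shi \cite{RS}, C\'epa and L\'epingle \cite{CL}]
\label{LLN}
If $X_0^n$ converges weakly to a deterministic probability measure $X_0$, then
each $X_t^n$ converges weakly to a deterministic probability measure $X_t$, and
$M_t(z)=\langle X_t,r_z\rangle$ satisfies
\begin{equation}\label{burgers}
\partial_tM_t=(zM_t+\sigma^2M_t^2)'\qquad\text{in }\Omega.
\end{equation}
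\end{theorem}

We use only the fact that the $X_t$ are probability measures satisfying
\eqref{burgers}. As in \cite{Be}, set
\[
h_t(z)=e^tz+2\sigma^2\sinh(t)M_t(z),\qquad
g_t(z)=e^{-t}z-2\sigma^2\sinh(t)M_0(z),
\]
and $h_t^s=g_s\circ h_t$ for $0\le s\le t$. These maps describe the
characteristics of \eqref{burgers}, which move with velocity $-v_t$, where
$v_t(z)=z+2\sigma^2M_t(z)$. This is well known \cite{Bi,Be}, and we include the
proof.

\begin{proposition}\label{char}
Fix $t\ge0$ and $z\in\Omega$. The curve $\zeta_s=h_t^s(z)$, $0\le s\le t$, lies
in $\Omega$, ends at $\zeta_t=z$, and satisfies
\[
\partial_s\zeta_s=-v_s(\zeta_s),\qquad h_s(\zeta_s)=\zeta_0=h_t(z).
\]
\end{proposition}

\begin{proof}
Start instead from $\zeta_s=e^{t-s}z+2\sigma^2\sinh(t-s)M_t(z)$. This curve
runs from $h_t(z)$ to $z$, and it lies in $\Omega$ because $\Im M_t(z)$ has the
sign of $\Im z$. Put $D_s=M_s(\zeta_s)-e^{s-t}M_t(z)$. Then
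$\partial_s\zeta_s=-v_s(\zeta_s)+2\sigma^2D_s$, and \eqref{burgers} gives
$\partial_sD_s=v_s'(\zeta_s)D_s$. Since $D_t=0$, we have $D\equiv0$. This
proves the differential equation and shows that
$M_s(\zeta_s)=e^sM_0(\zeta_0)$. Integrating the equation gives
$e^s\zeta_s=\zeta_0-\sigma^2(e^{2s}-1)M_0(\zeta_0)$, which says both that
$\zeta_s=g_s(\zeta_0)$ and that $\zeta_0=h_s(\zeta_s)$.
\end{proof}

In particular $g_t\circ h_t=\mathrm{id}$, so $h_t$ is univalent.

\begin{definition}
The \emph{generalized Schwarzian derivative} of a univalent map $h$ is
\[
(Sh)(z,w)=\partial_z\partial_w\log\frac{h(z)-h(w)}{z-w}.
\]
It is holomorphic across the diagonal, where it equals one sixth of the usual
Schwarzian derivative $(Sh)(z)=h'''/h'-\frac32(h''/h')^2$.
\end{definition}

\begin{definition}
Let $\rho(z)=(1+|z|^2)^{1/2}$. The space $H$ of \emph{test functions} is the
Hilbert space of all $F:\mathbb R\to\mathbb C$ with four weak derivatives and
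\[
\|F\|^2=\sum_{k=0}^4\int\rho(x)^{2k}|F^{(k)}(x)|^2\,dx<\infty.
\]
Its dual is $H'$, with norm $\|\cdot\|_*$.
\end{definition}

The space $H$ contains every $C^4$ function that decreases rapidly together
with its derivatives. It also contains all products $r_{z_1}\cdots r_{z_p}$,
$p\geq1$, with norms locally bounded on $\Omega^p$. Cutting off and mollifying
shows that $C_c^\infty$ is dense in $H$, and $\sup|F|\le\|F\|$ by Sobolev's
inequality. Thus $H'$ contains the finite measures and is contained in the
space $\mathcal S'$ of tempered distributions.

A complex random vector is called Gaussian if its real and imaginary parts are
jointly Gaussian. Covariances are taken without complex conjugation.

\begin{theorem}[Israelsson \cite{Is}, Bender \cite{Be}]\label{main}
Assume that $Y_0^n$ converges weakly in $\mathcal S'$ to a deterministic $Y_0$,
and that for some constant $C$
\begin{equation}\label{hyp}
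\E|\langle Y_0^n,r_z\rangle|^2\le\frac{C}{(\Im z)^2}
\qquad\text{for all $n$ and all $z\in\Omega$.}
\end{equation}
Then $Y_0\in H'$, and there is a Gaussian process $(Y_t)_{t\ge0}$ with values
in $H'\subset\mathcal S'$ such that
\begin{equation}\label{fdd}
\bigl(\langle Y^n_{t_j},F_j\rangle\bigr)_{j=1}^k\longrightarrow
\bigl(\langle Y_{t_j},F_j\rangle\bigr)_{j=1}^k\quad\text{in distribution}
\end{equation}
for all $t_1\ge\dots\ge t_k\ge0$ and $F_1,\dots,F_k\in H$. Its law is
determined by the variables $U_j=\langle Y_{t_j},r_{z_j}\rangle$,
$z_j\in\Omega$. These have means
\begin{equation}\label{mean}
\mu_j=\frac12\Bigl(\frac2\beta-1\Bigr)\frac{h_{t_j}''(z_j)}{h_{t_j}'(z_j)}
+\Bigl\langle Y_0,\frac{h_{t_j}'(z_j)}{\cdot-h_{t_j}(z_j)}\Bigr\rangle
\end{equation}
and, for $l\ge j$, covariances
\begin{equation}\label{cov}
\begin{split}
\Lambda_{jl}=\Lambda_{lj}
&=\frac2\beta\,\partial_{z_j}\partial_{z_l}
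\log\frac{h_{t_j}(z_j)-h_{t_l}(z_l)}{h_{t_j}^{t_l}(z_j)-z_l}\\
&=\frac2\beta\,(h_{t_j}^{t_l})'(z_j)\,
(Sh_{t_l})\bigl(h_{t_j}^{t_l}(z_j),z_l\bigr).
\end{split}
\end{equation}
In particular, $\mathbf{Var}(U_j)=\frac1{3\beta}(Sh_{t_j})(z_j)$.
\end{theorem}

\begin{remark}
This is Theorem 2.3 of \cite{Be}, with convergence in the sense specified in
Theorem 3.1 there, for a larger class of test functions. Nothing is assumed
about the support, moments or regularity of $X_0$. Since $r_z\notin\mathcal S$,
the pairing in \eqref{mean} refers to the unique continuous extension of $Y_0$
to $H$.
\end{remark}

\section{Proof of Theorem \ref{main}}

Fix $T$ and consider times in $[0,T]$. Constants $C$ do not depend on $n$ or on
the time. We write $z=x+\ii y$, denote area measure by $dA$, and use the weight
\[
\psi(z)=y^6\rho(z)^{-7}.
\]
Note that $y^{-2}\psi$, $y^{-4}\psi$ and $y^{-6}\psi$ are at most $\rho^{-3}$,
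and hence integrable over the plane. The first lemma passes from the functions
$r_z$ to general test functions.

\begin{lemma}\label{HS}
The functions $r_z$, $z\in\Omega$, span a dense subspace of $H$. Every finite
signed measure $\nu$ on $\mathbb R$ satisfies
\[
\|\nu\|_*^2\le C\int_\Omega|\langle\nu,r_z\rangle|^2\,\psi\,dA.
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and extend
$F\in C_c^\infty(\mathbb R)$ to the plane by
\[
\tilde F_p(z)=\chi\Bigl(\frac y{\rho(x)}\Bigr)
\sum_{k=0}^pF^{(k)}(x)\frac{(\ii y)^k}{k!}.
\]
With $\dbar=\frac12(\partial_x+\ii\partial_y)$, the Cauchy--Pompeiu formula
gives
\begin{equation}\label{pompeiu}
F=\frac1\pi\int_\Omega\dbar\tilde F_p(z)\,r_z\,dA(z)
\qquad\text{on }\mathbb R.
\end{equation}
Under $\dbar$ the sum over $k$ telescopes to
$F^{(p+1)}(x)(\ii y)^p/(2\,p!)$. The gradient of the cutoff is $O(1/\rho(x))$
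and vanishes unless $\rho(x)\le|y|\le2\rho(x)$. Hence
\[
|\dbar\tilde F_p(z)|\le C|y|^p\,\mathbf 1_{\{|y|\le2\rho(x)\}}
\sum_{k=0}^{p+1}\rho(x)^{k-p-1}|F^{(k)}(x)|.
\]
First let $p=5$. On bounded sets $\|r_z\|=O(|y|^{-5})$, so \eqref{pompeiu}
converges absolutely in $H$, and $F$ lies in the closed span of the $r_z$. Next
let $p=3$. Since $\rho(z)\le3\rho(x)$ for $|y|\le2\rho(x)$, integration in $y$
gives
\[
\int_\Omega\frac{|\dbar\tilde F_3|^2}{\psi}\,dA
\le C\int\rho(x)^{1+7}\sum_{k=0}^4\rho(x)^{2k-8}|F^{(k)}(x)|^2\,dx
=C\|F\|^2.
\]
Now integrate \eqref{pompeiu} against $\nu$ and apply the Cauchy--Schwarz
inequality.
\end{proof}

Put $M_t^n(z)=\langle X_t^n,r_z\rangle$ and
$u_t(z)=\langle Y_t^n,r_z\rangle=n(M_t^n-M_t)(z)$. Apply It\^o's formula to
$nM_t^n=\sum_iq_i$, where $q_i=r_z(\lambda_t^i)$. The confining drift
contributes $\sum_i\lambda_t^iq_i^2=n(zM_t^n)'$, the second order term
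contributes $\frac{2\sigma^2}\beta(M_t^n)''$, and the interaction contributes
\[
-\frac{\sigma^2}n\sum_{i\ne j}\frac{q_i^2-q_j^2}{\lambda_t^i-\lambda_t^j}
=\frac{2\sigma^2}n\sum_{i\ne j}q_iq_j^2
=n\sigma^2\bigl((M_t^n)^2\bigr)'-\sigma^2(M_t^n)''.
\]
Subtracting $n$ times \eqref{burgers}, we obtain
\begin{equation}\label{ito}
du_t=\bigl[(b_tu_t)'+\kappa(M_t^n)''\bigr]dt
-\frac{2\sigma}{\sqrt{n\beta}}\sum_ir_z(\lambda_t^i)^2\,dB_t^i,
\end{equation}
where
\[
b_t=z+\sigma^2(M_t+M_t^n)=v_t+\frac{\sigma^2}{n}u_t,\qquad
\kappa=\sigma^2\Bigl(\frac2\beta-1\Bigr).
\]

\begin{lemma}\label{energy}
Under \eqref{hyp}, the energy $\mathcal E(t)=\E\int_\Omega|u_t|^2\psi\,dA$ is
bounded uniformly in $n$ and $t\le T$. Consequently $\E\|Y_t^n\|_*^2\le C$.
\end{lemma}

\begin{proof}
Regard complex functions $V$ as plane vector fields, so that
$\dv V=2\Re\,\partial_zV$. Since $\partial_z\bar u=0$, we have
$2\Re(\bar u(bu)')=\dv(b|u|^2)$. For fixed $n$ and $z$ all coefficients in
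\eqref{ito} are bounded. Using $|r_z|\le1/|y|$ and $|(M^n_t)''|\le2/|y|^3$ in
It\^o's formula for $|u_t(z)|^2$, we get
\begin{equation}\label{mass}
\E|u_t|^2\le Cy^{-2}
+\int_0^t\E\bigl[\dv(b_s|u_s|^2)+|u_s|^2+C(y^{-4}+y^{-6})\bigr]ds.
\end{equation}
Integration by parts gives
\begin{equation}\label{parts}
\int_\Omega\dv(b|u|^2)\,\psi\,dA
=-\int_\Omega(b\cdot\nabla\log\psi)\,|u|^2\psi\,dA.
\end{equation}
To justify this, use the trivial bounds $|m|\le1/|y|$ and $|m'|\le1/y^2$ for
$m=M_s$ and $m=M_s^n$. They show that both integrands are $O(n^2\rho^{-3})$ and
that $\psi b|u|^2=O(n^2|y|^3\rho^{-5})$, so there is no boundary term on
$\mathbb R$ or at infinity.

Each such $m$ is the average of $r_z$ under a probability measure, and
$\Im r_z/y=|r_z|^2$. Hence $\Im m/y\ge|m|^2$ by Jensen's inequality. Since
$|z|/\rho^2\le\frac12$,
\[
m\cdot\nabla\log\psi=6\,\frac{\Im m}y-7\,\frac{m\cdot z}{\rho^2}
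\ge6|m|^2-\frac72|m|\ge-1.
\]
Also $z\cdot\nabla\log\psi=6-7|z|^2/\rho^2\ge-1$. Therefore
$-b\cdot\nabla\log\psi\le1+2\sigma^2$. Integrating \eqref{mass} against $\psi$
and using \eqref{parts}, we find
\[
\mathcal E(t)\le C+(2+2\sigma^2)\int_0^t\mathcal E(s)\,ds.
\]
As $\mathcal E\le Cn^2$ trivially, Gronwall's lemma gives the first claim. The
second follows from Lemma~\ref{HS}.
\end{proof}

We now prove the theorem in four steps.

\paragraph{The initial data.}
For $F\in\mathcal S$ we have
$\langle Y_0^n,F\rangle\to\langle Y_0,F\rangle$ in probability, because the
limit is constant. Lemma~\ref{energy} and Fatou's lemma give
$|\langle Y_0,F\rangle|\le C\|F\|$, so $Y_0\in H'$. Since $\mathcal S$ is dense
in $H$ and $\E\|Y_0^n\|_*^2\le C$, the convergence in probability holds for all
$F\in H$.

\paragraph{The Gaussian limit.}
Fix $(t,z)$, and let $\zeta_s=h_t^s(z)$ and $\zeta_s'=\partial_z\zeta_s$. By
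Proposition~\ref{char}, $\partial_s\zeta_s=-v_s(\zeta_s)$ and
$\partial_s\zeta_s'=-v_s'(\zeta_s)\zeta_s'$. In the differential of
$\zeta_s'u_s(\zeta_s)$, the motion of the curve therefore cancels the part
$(v_su_s)'$ of the drift in \eqref{ito}. What remains is
\begin{equation}\label{rep}
u_t(z)=h_t'(z)\,u_0(h_t(z))+\kappa\int_0^t\zeta_s'M_s''(\zeta_s)\,ds
+N^n(t,z)+R^n,
\end{equation}
where
\begin{align*}
N^n(t,z)&=-\frac{2\sigma}{\sqrt{n\beta}}\sum_i\int_0^t
\zeta_s'\,r_{\zeta_s}(\lambda_s^i)^2\,dB_s^i,\\
R^n&=\frac1n\int_0^t\zeta_s'\,
\bigl(2\sigma^2u_su_s'+\kappa u_s''\bigr)(\zeta_s)\,ds.
\end{align*}
The curve is a compact subset of $\Omega$, so along it $u_s$, $u_s'$ and
$u_s''$ are bounded by $C\|Y_s^n\|_*$. Thus $\E|R^n|\le C/n$ by
Lemma~\ref{energy}. By the previous step, the first term of \eqref{rep}
converges in probability to $h_t'(z)\langle Y_0,r_{h_t(z)}\rangle$.

A real linear combination of the real and imaginary parts of finitely many
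$N^n(t_j,z_j)$ has the form
\[
Z^n=\frac1{\sqrt n}\sum_i\int_0^T\theta_s(\lambda_s^i)\,dB_s^i,
\]
where $\theta_s$ is real and deterministic and $\|\theta_s^2\|\le C$. Its
quadratic variation $Q^n=\int_0^T\langle X_s^n,\theta_s^2\rangle\,ds$ is
bounded by a constant. By Lemma~\ref{energy}, $Q^n$ converges in $L^1$ to
$Q=\int_0^T\langle X_s,\theta_s^2\rangle\,ds$. The exponential martingale
identity $\E\exp(\ii Z^n+Q^n/2)=1$ then gives $\E\exp(\ii Z^n)\to e^{-Q/2}$.

Hence the $u_t(z)$ converge jointly to a Gaussian family. Let $\tau\le t$,
$w\in\Omega$ and $\omega_s=h_\tau^s(w)$. By polarization, the limits of
$u_t(z)$ and $u_\tau(w)$ have covariance
\begin{equation}\label{covint}
\Lambda=\frac{4\sigma^2}\beta\int_0^\tau\zeta_s'\omega_s'\,
\langle X_s,r_{\zeta_s}^2r_{\omega_s}^2\rangle\,ds.
\end{equation}

\paragraph{The mean and covariance.}
Equation \eqref{covint} says that
$\Lambda=\frac2\beta\partial_z\partial_wL$, where
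\[
L(z,w)=\int_0^\tau
\bigl(1+2\sigma^2\langle X_s,r_{\zeta_s}r_{\omega_s}\rangle\bigr)\,ds.
\]
Subtract the equations of the two characteristics. Since
$r_\zeta-r_\omega=(\zeta-\omega)r_\zeta r_\omega$,
\[
\partial_s(\zeta_s-\omega_s)
=-\bigl(1+2\sigma^2\langle X_s,r_{\zeta_s}r_{\omega_s}\rangle\bigr)
(\zeta_s-\omega_s).
\]
Therefore
\[
e^{L(z,w)}=\frac{\zeta_0-\omega_0}{\zeta_\tau-\omega_\tau}
=\frac{h_t(z)-h_\tau(w)}{h_t^\tau(z)-w}
=\frac{h_\tau(\zeta_\tau)-h_\tau(w)}{\zeta_\tau-w},
\]
with the case $\zeta_\tau=w$ understood by continuity. This gives both forms of
\eqref{cov}. For $\tau=t$ and $w=z$ the same identity reads
\[
h_t'(z)=\exp\int_0^t\bigl(1+2\sigma^2M_s'(\zeta_s)\bigr)ds,
\quad\text{so}\quad
\frac{h_t''(z)}{h_t'(z)}=2\sigma^2\int_0^t\zeta_s'M_s''(\zeta_s)\,ds.
\]
Inserting this in \eqref{rep} gives \eqref{mean}.

\paragraph{General test functions.}
By Lemma~\ref{HS}, each $F\in H$ can be approximated by finite linear
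combinations $P$ of the $r_z$. By Lemma~\ref{energy},
$\E|\langle Y_t^n,F-P\rangle|^2\le C\|F-P\|^2$ for all $n$. So the left side of
\eqref{fdd} converges in distribution. Its limit is a limit of the Gaussian
laws already found, and is therefore Gaussian and determined by them.

Let $(G_t(F))_{t\ge0,\,F\in H}$ be a family with these limit laws, and let
$(e_p)$ be an orthonormal basis of $H$. The map $F\mapsto G_t(F)$ is linear
into $L^2$, and Fatou's lemma gives
\[
\E|G_t(F)|^2\le C\|F\|^2,\qquad
\sum_p\E|G_t(e_p)|^2\le\liminf_n\E\|Y_t^n\|_*^2<\infty.
\]
By the second bound, $\langle Y_t,e_p\rangle=G_t(e_p)$ defines a random element
$Y_t$ of $H'$. By the first, $\langle Y_t,F\rangle=G_t(F)$ almost surely for
each $F\in H$. This completes the proof of Theorem~\ref{main}. \qed

\medskip
The two remarks below are not part of the proof. They recover the other
properties of $Y_t$ that \cite{Be} quotes from \cite{Is}.

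\begin{remark}
Let $\phi=\E\exp(\ii\sum_ja_jU_j)$ with $a_j\in\mathbb C$ and
$t=t_1=\dots=t_m>t_{m+1}$. Israelsson's equation, in the form given in
\cite[Theorem 3.1]{Be}, is
\begin{multline*}
\partial_t\phi-\sum_{j\le m}
\bigl(v_t(z_j)\partial_{z_j}+a_jv_t'(z_j)\partial_{a_j}\bigr)\phi\\
=\Bigl(\ii\kappa\sum_{j\le m}a_jM_t''(z_j)-\frac{2\sigma^2}\beta
\sum_{j,l\le m}a_ja_l\langle X_t,r_{z_j}^2r_{z_l}^2\rangle\Bigr)\phi.
\end{multline*}
The left side is the derivative of
$\phi=\exp(\ii\sum a_j\mu_j-\frac12\sum a_ja_l\Lambda_{jl})$ along a flow that
preserves $h_t^s(z_j)$ and $a_j(h_t^s)'(z_j)$ for each fixed $s$ and $j\le m$.
Only the upper limits of the deterministic integrals in \eqref{rep} and
\eqref{covint} change along this flow, and differentiating in them gives the
right side. The solution is determined by its values at $t=t_{m+1}$, because
the flow can always be followed backwards within $\Omega$.
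\end{remark}

\begin{remark}
Convergence also holds in $C([0,T],\mathcal S')$. For $F\in\mathcal S$, formula
\eqref{pompeiu} remains valid and $y^{-5}\dbar\tilde F_5$ is a Schwartz
function on the plane. Integrating \eqref{ito} against $\dbar\tilde F_5/\pi$
shows that $\langle Y_t^n,F\rangle$ has drift
\[
\kappa\langle X_t^n,F''\rangle
-\frac1\pi\int_\Omega b_tu_t\,\partial_z\dbar\tilde F_5\,dA,
\]
whose second moment is at most $C(1+\mathcal E(t))$. Its quadratic variation
grows at the bounded rate $\frac{4\sigma^2}\beta\langle X_t^n,|F'|^2\rangle$.
Kolmogorov's criterion, applied to the drift and martingale parts separately,
gives tightness in $C[0,T]$. By Mitoma's theorem \cite{Mi}, such tightness for
every $F\in\mathcal S$, together with \eqref{fdd}, implies weak convergence in
$C([0,T],\mathcal S')$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Be} M. Bender, Global fluctuations in general $\beta$ Dyson Brownian
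motion, arXiv:math/0610750 (2006); Stochastic Processes and their Applications
118 (2008) 1022--1042. Theorem numbers refer to the preprint.

\bibitem{Bi} P. Biane, On the free convolution with a semi-circular
distribution, Indiana University Mathematics Journal 46 (1997) 705--718.

\bibitem{C} T. Cabanal-Duvillard, Fluctuations de la loi empirique de grandes
matrices al\'eatoires, Annales de l'Institut Henri Poincar\'e (B) 37 (2001)
373--402.

\bibitem{CL} E. C\'epa, D. L\'epingle, Diffusing particles with electrostatic
repulsion, Probability Theory and Related Fields 107 (1997) 429--449.

\bibitem{Da} E. B. Davies, The functional calculus, Journal of the London
Mathematical Society 52 (1995) 166--176.

\bibitem{Du} M. Duerinckx, Mean-field limits for some Riesz interaction
gradient flows, SIAM Journal on Mathematical Analysis 48 (2016) 2269--2300.

\bibitem{FM} B. Fernandez, S. M\'el\'eard, A Hilbertian approach for
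fluctuations on the McKean--Vlasov model, Stochastic Processes and their
Applications 71 (1997) 33--53.

\bibitem{HL} J. Huang, B. Landon, Rigidity and a mesoscopic central limit
theorem for Dyson Brownian motion for general $\beta$ and potentials,
Probability Theory and Related Fields 175 (2019) 209--253.

\bibitem{Is} S. Israelsson, Asymptotic fluctuations of a particle system with
singular interaction, Stochastic Processes and their Applications 93 (2001)
25--56.

\bibitem{Mi} I. Mitoma, Tightness of probabilities on $C([0,1];\mathcal S')$
and $D([0,1];\mathcal S')$, Annals of Probability 11 (1983) 989--999.

\bibitem{RS} L. Rogers, Z. Shi, Interacting Brownian particles and the Wigner
law, Probability Theory and Related Fields 95 (1993) 555--570.

\bibitem{Se} S. Serfaty, Mean field limit for Coulomb-type flows (appendix with
M. Duerinckx), Duke Mathematical Journal 169 (2020) 2887--2935.

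\bibitem{SYY} J. Song, J. Yao, W. Yuan, High-dimensional central limit theorems
for eigenvalue distributions of generalized Wishart processes,
arXiv:1908.03304 (2019).

\bibitem{U1} J. Unterberger, Global fluctuations for 1D log-gas dynamics,
arXiv:1607.00760 (2016).

\bibitem{U2} J. Unterberger, Global fluctuations for 1D log-gas dynamics.
Covariance kernel and support, Electronic Journal of Probability 24 (2019),
no.~21, 1--28.

\end{thebibliography}
\end{document}
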